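\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{mathrsfs,amssymb,amsmath,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\scT}{\mathscr{T}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\sfY}{\mathsf{Y}}
\newcommand{\sfJ}{\mathsf{J}}
\newcommand{\bfA}{\mathbf{A}}
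\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfj}{\mathbf{j}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\lp}{\llparenthesis\,}
\newcommand{\rp}{\,\rrparenthesis}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\tri}{|\!|\!|}
\newcommand{\br}[1]{\langle #1\rangle}

\allowdisplaybreaks

\title{The multilevel Schauder estimate of arbitrary order\\ for rough kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multilevel Schauder estimate of Hairer (2014), in the semigroup form due to Hoshino (2023), is limited to orders below the H\"older exponent of the integral kernel. We remove this limit, together with all smoothness assumptions on that kernel, for equicontinuous semigroups whose moments are almost constant at small scales. The polynomial structure is enlarged by finitely many symbols which do not depend on the model. For divergence form operators with VMO coefficients, the estimate holds at every order with an arbitrarily small loss. Under a Dini condition, which covers all the examples of Hoshino, there is no loss at non-resonant orders. We also show that the estimate fails for general semigroups, whatever finite dimensional structure is used, and that both conditions are optimal in terms of the modulus of continuity of the coefficients.
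\end{abstract}

\section{Introduction}

The theory of regularity structures \cite{Hai14} describes the solution $u$ of a singular stochastic PDE by local expansions
\begin{align}\label{eq:intro}
u=\sum_\tau f_\tau(x)\,\Pi_x\tau+O(\|\cdot-x\|^{c})
\end{align}
in finitely many reference distributions $\Pi_x\tau$. The coefficients form a modelled distribution $f$ of order $c$. If an integral operator $K$ gains $\bar\beta$ derivatives, the \emph{multilevel Schauder estimate} turns \eqref{eq:intro} into an expansion of $Ku$ of order $c+\beta$, where $\beta\le\bar\beta$. The new expansion has two kinds of terms. The terms $K\Pi_x\tau$ record the behavior of $u$ near $x$. The influence of the rest of the space is recorded by a Taylor polynomial, whose coefficients involve derivatives of the kernel. For this reason, the kernel is required to have more than $c+\beta$ derivatives.

The original estimate \cite[Theorem 5.12]{Hai14} has been extended to Besov norms \cite{HL17}, to germs \cite{BCZ24,SS24}, and to germs on manifolds \cite{CDRS26}. Building on \cite{OW19,BH20}, Hoshino \cite[Theorem 5.12]{Hos23} proved it on regularity-integrability structures, for operators $K=\int_0^1K_tdt$ attached to a semigroup $\{Q_t\}$ which need not be translation invariant. Hoshino and Takano \cite{HT24} treated singular modelled distributions by the same method. The semigroup framework admits differential operators with H\"older coefficients. Their kernels have only a finite H\"older exponent $\delta$, and the theorem of \cite{Hos23} accordingly assumes
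\begin{align}\label{eq:ceiling}
c+\beta<\delta.
\end{align}
Operator dependent versions of paracontrolled calculus are developed in \cite{BB16,CX24}. We do not know of an earlier multilevel Schauder estimate of arbitrary order for a fixed kernel of limited smoothness.

Our first aim is to remove \eqref{eq:ceiling}. Of $K_t$ we require only a size estimate and the convolution property with $Q_t$. Of $Q_t$ we require equicontinuity, and that its normalized moments are locally almost constant as $t\downarrow0$. We call such a semigroup \emph{flat}. We add to the polynomial structure finitely many symbols, independent of the model and of the modelled distribution, and prove the following (Theorems \ref{thm:schauder} and \ref{thm:commute}).
\begin{itemize}
\item[(I)] If the semigroup is flat, the estimate holds for every $c$ and every $\beta<\bar\beta$. This applies to $\dive A\nabla$ with $A\in\mathrm{VMO}$.
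\item[(II)] If it is flat at a Dini rate, the estimate holds with $\beta=\bar\beta$ for every $c$, under a non-resonance condition of the usual kind. This applies to all the examples in \cite{Hos23}.
\end{itemize}
In the range \eqref{eq:ceiling} the new symbols do not appear, and our operator coincides with that of \cite{Hos23}.

Our second aim is to decide whether a hypothesis on the semigroup is needed. One might hope that upper heat kernel estimates suffice, as they do for the reconstruction theorem \cite[Theorem 4.1]{Hos23}. Theorem \ref{thm:counter1} disproves this. For general semigroups, no finite dimensional structure improves the threshold in \eqref{eq:ceiling}, and (I) fails for some coefficients arbitrarily close to the identity in $L^\infty$. Theorem \ref{thm:counter2} shows that (II) fails for every non-Dini modulus of continuity. Thus our hypotheses are optimal for classes of coefficients defined by a modulus. We do not claim that flatness is necessary for each individual semigroup.

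The idea of replacing polynomials by functions adapted to the operator comes from homogenization. We use the compactness and iteration method of Avellaneda and Lin \cite{AL87}, and our adapted polynomials are small scale relatives of the corrected polynomials of Fischer and Otto \cite{FO16}. The splitting by growth rates is the classical perturbation argument for exponential dichotomies \cite{Cop78}. What is needed in addition is one space which serves at all points and all small scales simultaneously, so that it carries a model. We show that the image of the polynomials under a single operator $Q_{t_0}$ has this property. The final step, Lemma \ref{lem:key}, adapts the decompositions of \cite{Hai14,Hos23}.

Section \ref{sec:flat} introduces flat semigroups and gives examples. The adapted polynomials are constructed in Section \ref{sec:adapted}. Section \ref{sec:schauder} contains the multilevel Schauder estimate, and Section \ref{sec:optimal} the counterexamples.

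\section{Flat semigroups of operators}\label{sec:flat}

\subsection{Notations}

We fix a scaling $\mfs\in[1,\infty)^d$ and $\ell>0$, and put $|\mfs|=\sum_i\mfs_i$. For $\bfk\in\bbN^d$, $x\in\bbR^d$, and $t>0$, we write
$$
|\bfk|=\sum_i\mfs_ik_i,\quad \|x\|=\sum_i|x_i|^{1/\mfs_i},\quad
\br{x}_t=1+t^{-1/\ell}\|x\|,\quad t^{\mfs/\ell}x=(t^{\mfs_i/\ell}x_i)_i .
$$
The degree of $x^\bfk$ is $|\bfk|$, and $\bbN[\mfs]$ is the set of all degrees. We also fix a measurable function $G\ge0$ and a continuous function $W\ge1$ on $\bbR^d$ such that
\begin{align}\label{eq:W}
W(x+y)\le W(x)W(y),\qquad
\sup_{0<t\le2}\sup_x\|x\|^nW(t^{\mfs/\ell}x)G(x)<\infty\quad(n\ge0),
\end{align}
and set $G_t(x)=t^{-|\mfs|/\ell}G(t^{-\mfs/\ell}x)$. The function $W$ only serves to accommodate weights. In the examples below one can take $W=1$ or $W(x)=e^{a\|x\|}$.

\subsection{Pointed norms}

Given $N>0$, we define
$$
\|g\|_{x,t}=\sup_{h\in\bbR^d}\frac{|g(x-h)|}{W(h)\br{h}_t^N},\qquad x\in\bbR^d,\ 0<t\le1.
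$$
Let $\mcX$ be the space of continuous functions for which these norms are finite. Let $\mcP$ be the space of polynomials of degree less than $N$, and put $\bbD=\bbN[\mfs]\cap[0,N)$.

\begin{lem}\label{lem:norms}
The following estimates hold uniformly in $x,y\in\bbR^d$ and $t\in(0,1]$.
\begin{itemize}
\item[(1)] $\|g\|_{x,s}\le\|g\|_{x,t}\le(t/s)^{N/\ell}\|g\|_{x,s}$ for $s\le t$, and $\|g\|_{y,t}\le W(x-y)\br{x-y}_t^N\|g\|_{x,t}$.
\item[(2)] $\|G_s*|g|\|_{x,t}\lesssim\|g\|_{x,t}$ for $s\le2t$. For $t/4\le s\le t$,
\begin{align}\label{eq:average}
\|G_s*|g|\|_{x,t}\lesssim t^{-|\mfs|/\ell}\int\frac{|g(x-z)|}{W(z)\br{z}_t^N}dz.
\end{align}
\item[(3)] $\|\sum_{|\bfk|<N}p_\bfk(\cdot-x)^\bfk\|_{x,t}\asymp\sum_{|\bfk|<N}t^{|\bfk|/\ell}|p_\bfk|$.
\end{itemize}
\end{lem}

\begin{proof}
The function $W\br{\cdot}_t^N$ is submultiplicative, and (1) follows from this and the definition. By \eqref{eq:W}, the function $G_sW\br{\cdot}_t^N$ has integral $O(1)$ for $s\le2t$, and supremum $O(t^{-|\mfs|/\ell})$ for $t/4\le s\le t$. Together with submultiplicativity, this gives (2). Item (3) follows by scaling from the equivalence of norms on $\mcP$.
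\end{proof}

We use this lemma below without further mention.

\subsection{Flatness}

By a \emph{$G$-type semigroup} we mean a jointly measurable family of continuous kernels $Q_t(x,y)$ such that, for times in $(0,2]$,
$$
\int Q_s(x,z)Q_t(z,y)dz=Q_{s+t}(x,y),\qquad |Q_t(x,y)|\le C_1G_t(x-y).
$$
These are two of the four conditions in \cite[Definition 2.6]{Hos23}. We write $Q_t(x,g)=Q_tg(x)=\int Q_t(x,y)g(y)dy$ and $Q_0=\id$, and use the same notation for other kernels. The normalized moments and their oscillations are
\begin{align*}
\mu_\bfk(t,x)&=t^{-|\bfk|/\ell}\int Q_t(x,y)(y-x)^\bfk dy,\\
\eta_n(t)&=\sup_{0<s\le t}\bigg\{\sup_x|\mu_{\bf 0}(s,x)-1|+\max_{|\bfk|\le n}\sup_{x,y}\frac{|\mu_\bfk(s,x)-\mu_\bfk(s,y)|}{\br{x-y}_s}\bigg\}.
\end{align*}

\begin{defi}
A $G$-type semigroup is \emph{flat} if $\eta_n(t)\to0$ as $t\downarrow0$ for each $n$, and there is a nondecreasing function $\varpi$ with $\varpi(0+)=0$ such that
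\begin{align}\label{eq:equi}
\int|Q_t(x,z)-Q_t(y,z)|dz\le\varpi(t^{-1/\ell}\|x-y\|),\qquad 0<t\le1.
\end{align}
It is \emph{Dini flat} if moreover $\int_0^1\eta_n(t)\frac{dt}t<\infty$ for each $n$.
\end{defi}

\begin{prop}\label{prop:examples}
\begin{itemize}
\item[(1)] Let $\ell>\max_i\mfs_i$, and let $P=\sum_{|\bfj|\le\ell}a_\bfj(x)\partial^\bfj$ be uniformly elliptic with bounded H\"older coefficients, as in \cite[Example 2.7]{Hos23}. Then $e^{tP}$ is Dini flat.
\item[(2)] Let $\mfs=(1,\dots,1)$ and $\ell=2$. Let $\mcL=\dive A\nabla$, where $A$ is real, symmetric, bounded, and uniformly elliptic, and let $\lambda\ge0$. If the mean oscillation of $A$ on balls tends to zero uniformly with the radius, then $e^{t(\mcL-\lambda)}$ is flat. If $A$ has a concave modulus of continuity $\omega$ with $\int_0^1\omega(r)\frac{dr}r<\infty$, then it is Dini flat.
\end{itemize}
\end{prop}

\begin{proof}
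(1) By \cite[Appendix A]{BHK22}, we have $|\partial_x^\bfj Q_t(x,y)|\lesssim t^{-|\bfj|/\ell}G_t(x-y)$ for $|\bfj|\le\ell$, with $G(x)=\exp(-c\sum_i|x_i|^{\ell/(\ell-\mfs_i)})$. This implies \eqref{eq:equi}. Let $P_x$ be the principal part of $P$ frozen at $x$, and consider the polynomial $p_s=e^{sP_x}(\cdot-x)^\bfk$. Duhamel's formula reads
$$
Q_tp_0-p_t=\int_0^tQ_{t-s}(P-P_x)p_s\,ds.
$$
For some $\kappa\in(0,1]$, we have $|(P-P_x)p_s(y)|\lesssim t^{(|\bfk|+\kappa)/\ell-1}\br{y-x}_t^{|\bfk|+1}$ for $s\le t\le1$. Hence $\mu_\bfk(t,x)=t^{-|\bfk|/\ell}p_t(x)+O(t^{\kappa/\ell})$. The main term is a polynomial in the coefficients $a_\bfj(x)$. It is independent of $t$, and equals $1$ if $\bfk={\bf 0}$. Thus $\eta_n(t)$ is bounded by a positive power of $t$.

(2) We may take $\lambda=0$. The kernels $Q_t$ and $t\partial_tQ_t$ have Gaussian upper bounds, and $Q_t$ satisfies Nash's scale invariant H\"older estimate \cite{Aro68,Dav89}. These give \eqref{eq:equi} and, by Caccioppoli's inequality,
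$$
\int|\nabla_yQ_u(x,y)|^2\br{y-x}_u^ndy\lesssim u^{-1-d/2}\qquad(n\ge0).
$$
Let $A_x$ be the mean of $A$ on $B(x,\sqrt t)$, and put $p_s=e^{s\dive A_x\nabla}(\cdot-x)^\bfk$. Then
$$
p_t(x)-Q_tp_0(x)=\int_0^t\!\!\int\nabla_yQ_u(x,y)\cdot(A(y)-A_x)\nabla p_{t-u}(y)\,dydu .
$$
By the Cauchy--Schwarz inequality,
$$
|\mu_\bfk(t,x)-t^{-|\bfk|/2}p_t(x)|\lesssim\int_0^t\frac{I_u\,du}{\sqrt{tu}},\qquad
I_u^2:=u^{-d/2}\int\frac{|A(y)-A_x|^2}{\br{y-x}_u^{d+3}}dy.
$$
Let $o_t$ be the supremum of the $L^2$ mean oscillations of $A$ on balls of radius at most $2\sqrt t$. Chaining balls gives $|A_x-A_y|\lesssim o_t\br{x-y}_t$, and hence $I_u\lesssim1\wedge\big((t/u)^{d/4}o_t\big)$. Since $t^{-|\bfk|/2}p_t(x)$ is a fixed polynomial in $A_x$, we get $\eta_n(t)\to0$ when $o_t\to0$. If $A$ has the modulus $\omega$, then $o_t+I_u\lesssim\omega(\sqrt t)$, so $\eta_n(t)\lesssim\omega(\sqrt t)$.
\end{proof}

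\section{Polynomials adapted to the semigroup}\label{sec:adapted}

In this section we show that every function $Q_tg$ has, at every point, an expansion of high order in the fixed finite dimensional space $Q_{t_0}\mcP$.

\subsection{Estimates at one scale}

\begin{lem}\label{lem:blowup}
Let $Q^{(n)}$ be $G$-type semigroups satisfying \eqref{eq:equi}, with common $C_1$ and $\varpi$. Assume that their oscillations satisfy $\eta^{(n)}_n(1)\to0$. Then, along a subsequence, $Q^{(n)}_{1/4}g\to q*g$ locally uniformly for every bounded $g$. The function $q$ lies in a bounded subset of the Schwartz space which depends only on $G,C_1,\varpi$.
\end{lem}

\begin{proof}
The upper estimate gives weak compactness in $L^1$. By \eqref{eq:equi} and a diagonal argument, we may assume that $Q_s^{(n)}(y,\cdot)\to\bar Q_s(y,\cdot)$ weakly in $L^1$ for all $y$ and all rational $s\in(0,1]$. For bounded $g$, the convergence $Q_s^{(n)}g\to\bar Q_sg$ is then bounded and locally uniform. Hence $\bar Q$ inherits the semigroup property, as well as the upper estimate and \eqref{eq:equi}. Its moments do not depend on the base point.

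Let $e_\xi(y)=e^{i\xi\cdot y}$. Expanding $e_\xi$ around the base point up to degree $2\ell$, we find constants $c_s$ with $\|\bar Q_se_\xi-c_se_\xi\|_\infty\lesssim_\xi s^2$. For rational $T\le1$ and $s=T/m$,
$$
\|\bar Q_Te_\xi-c_s^me_\xi\|_\infty
=\bigg\|\sum_{j=0}^{m-1}c_s^j\,\bar Q_{(m-1-j)s}(\bar Q_s-c_s)e_\xi\bigg\|_\infty
\lesssim_\xi\frac{1\vee|c_s|^m}m.
$$
It follows first that $c_s^m$ stays bounded as $m\to\infty$, and then that $\bar Q_Te_\xi$ is a multiple of $e_\xi$. Therefore $\bar Q_T(y,z)=q_T(y-z)$ for some function $q_T$.

By \eqref{eq:equi}, we have $|1-e^{i\xi\cdot h}||\hat q_s(\xi)|\le\varpi(s^{-1/\ell}\|h\|)$. We can choose $h$ on a coordinate axis with $\xi\cdot h=\pi$ and $\|h\|\lesssim\|\xi\|^{-1}$. Thus there is $R$, depending only on $\varpi$, such that $|\hat q_s(\xi)|\le1/2$ when $s\|\xi\|^\ell\ge R$. The semigroup property gives $|\hat q_{1/4}(\xi)|\le2^{-m}$ when $\|\xi\|^\ell\ge4Rm$ and $m\ge1$. So all derivatives of $q=q_{1/4}$ are bounded. Interpolation with $|q|\le C_1G_{1/4}$ on unit balls shows that they decay rapidly.
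\end{proof}

\begin{lem}\label{lem:onestep}
Assume \eqref{eq:equi}. Let $0<\theta\le2^{-1/\ell}$, $t\in(0,1]$, $t'=\theta^\ell t$, $S=Q_{t-t'}$, and $x\in\bbR^d$. The following hold with a constant $C_0$ depending only on $G,W,N,C_1,\varpi$.
\begin{itemize}
\item[(1)] There is a linear map $U:\mcP\to\mcP$ such that $U-\id$ strictly lowers the degree, and
$$
\|U^{\pm1}p\|_{x,t}\le C_0\|p\|_{x,t},\qquad\|Sp-Up\|_{x,t}\le C_0\,\eta_N(t)\|p\|_{x,t}.
$$
\item[(2)] There is $n$, depending only on $\theta$ and the same data, with the following property. If $t\le1/n$ and $\eta_n(t)\le1/n$, then for every $g\in\mcX$ there is $p\in\mcP$ such that
$$
\|p\|_{x,t}\le C_0\|g\|_{x,t},\qquad\|Sg-p\|_{x,t'}\le C_0\,\theta^N\|g\|_{x,t}.
$$
\end{itemize}
\end{lem}

\begin{proof}
(1) Put $s=t-t'\in[t/2,t]$. We have $Sp(y)=\sum_\bfj s^{|\bfj|/\ell}\mu_\bfj(s,y)\partial^\bfj p(y)/\bfj!$. Define $Up(y)$ by the same sum, with $\mu_{\bf 0}(s,y)$ replaced by $1$ and the other $\mu_\bfj(s,y)$ replaced by $\mu_\bfj(s,x)$. The moments are bounded, so $U$ is bounded, and so is its inverse by unipotence. The last estimate follows from $s^{|\bfj|/\ell}|\partial^\bfj p(y)|\lesssim\br{y-x}_t^{N-|\bfj|}\|p\|_{x,t}$, because $|\bfj|\ge1$ for $\bfj\ne{\bf 0}$.

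(2) Let $\|g\|_{x,t}=1$. It suffices to find $p$ such that
\begin{align}\label{eq:local}
\|p\|_{x,t}\le C,\qquad|(Sg-p)(x-h)|\le C(t^{-1/\ell}\|h\|)^N+\theta^N\quad\text{for }\|h\|\le t^{1/\ell},
\end{align}
with $C$ depending only on the data. Indeed, for larger $h$ both $Sg(x-h)$ and $p(x-h)$ are $O(W(h)(t^{-1/\ell}\|h\|)^N)$, and $t^{-1/\ell}\|h\|\le\theta\br{h}_{t'}$ for all $h$.

Suppose that no $n$ works. Take counterexamples at times $t_n\le1/n$, and rescale them to $x=0$ and $t=1$. We obtain semigroups $Q^{(n)}$ as in Lemma \ref{lem:blowup} and functions $g_n$ with $|g_n(-h)|\le W(t_n^{\mfs/\ell}h)\br{h}_1^N$. The functions $u_n=Q^{(n)}_{3/4-\theta^\ell}g_n$ obey the same bound, up to a constant independent of $\theta$. By \eqref{eq:W}, the tails of the integrals defining $u_n$ and $Q_{1/4}^{(n)}u_n$ are uniformly small. Hence \eqref{eq:equi} shows that the $u_n$ are locally equicontinuous. Along a subsequence, $u_n\to u$ and $Q_{1/4}^{(n)}u_n\to q*u$ locally uniformly, where $|u|\lesssim\br{\cdot}_1^N$. On the unit ball, the derivatives of $q*u$ are bounded in terms of the data alone. Its Taylor polynomial of degree less than $N$ therefore satisfies \eqref{eq:local} for large $n$, which is a contradiction.
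\end{proof}

\subsection{Iteration over scales}

Let $\sfY$ be the span of symbols $Y_\bfk$ with $|\bfk|<N$. For $\tau=\sum\tau_\bfk Y_\bfk$ and $a\in\bbD$, put $|\tau|_a=\sum_{|\bfk|=a}|\tau_\bfk|$.

\begin{prop}\label{prop:adapted}
Assume either that $Q$ is flat and $\varepsilon>0$, or that $Q$ is Dini flat and $\varepsilon=0$. Let $\max\bbD<\nu<N$. There are $0<t_1<t_0\le1$ and linear maps $\Phi_x:\sfY\to\mcP$ and $J_t(x,\cdot):\mcX\to\sfY$ with the following properties, uniformly in $x\in\bbR^d$ and $t\in(0,1]$.
\begin{itemize}
\item[(1)] $\Phi_xY_\bfk-(\cdot-x)^\bfk$ is a combination of the $(\cdot-x)^\bfj$, $|\bfj|<|\bfk|$, with bounded coefficients.
\item[(2)] For $0<s\le t_0$,
\begin{align}\label{eq:twosided}
\sum_{a\in\bbD}s^{(a+\varepsilon)/\ell}|\tau|_a\lesssim\|Q_{t_0-s}\Phi_x\tau\|_{x,s}\lesssim\sum_{a\in\bbD}s^{(a-\varepsilon)/\ell}|\tau|_a.
\end{align}
\item[(3)] For $0<s\le t_1t$,
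\begin{align}\label{eq:jet}
\|Q_{t-s}g-Q_{t_0-s}\Phi_xJ_t(x,g)\|_{x,s}\lesssim(s/t)^{\nu/\ell}\|g\|_{x,t}.
\end{align}
\item[(4)] $J_t(x,g)=J_s(x,Q_{t-s}g)$ for $0<s\le t$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\varrho$ be the least distance between two points of $\bbD\cup\{\nu,N\}$. We may assume $\varepsilon<\varrho$. In this proof, constants $C$ are independent of $\theta$ and $t_0$, and constants $C_\theta$ are independent of $t_0$. We first choose $\theta$ so that $C\theta^\varrho\le1/2$ for the finitely many $C$ which occur. We then choose $t_0$ so that Lemma \ref{lem:onestep}(2) applies to all $t\le t_0$, and so that $\eta_N(t_0)$ is small in terms of $\theta$ and, if $\varepsilon>0$, of $\varepsilon$.

Fix $x$. Put $t_n=\theta^{n\ell}t_0$, $\|\cdot\|_n=\|\cdot\|_{x,t_n}$, and $S_n=Q_{t_n-t_{n+1}}$, and let $U_n$ be given by Lemma \ref{lem:onestep}(1). For $a\in\bbD$, let $\mcP_a$ be the space of polynomials of degree at most $a$. Put $V_n^a=Q_{t_0-t_n}\mcP_a$ and $V_n=Q_{t_0-t_n}\mcP$. Monomials are always centered at $x$.

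\medskip\noindent
{\bf (1) The spaces $V_n^a$ stay close to $\mcP_a$.}\
We construct linear maps $E_n^a:\mcP_a\to V_n^a$ such that
\begin{align}\label{eq:epsilon}
\|E_n^ap-p\|_n\le\epsilon_n\|p\|_n,\qquad\epsilon_0=0,\quad\epsilon_{n+1}=\tfrac12\epsilon_n+C_\theta\,\eta_N(t_n),
\end{align}
where $C_\theta\ge1$. Note that $\sup_n\epsilon_n\le2C_\theta\eta_N(t_0)$ is as small as we wish, and that $\sum_n\epsilon_n<\infty$ in the Dini case.

Take $E_0^a=\id$, and suppose that $E_n^a$ is given. Apply Lemma \ref{lem:onestep}(2) to $(E_n^a-\id)p$ for each monomial $p$, and extend linearly. This gives $T:\mcP_a\to\mcP$ such that
$$
\|Tp\|_n\le C\epsilon_n\|p\|_n,\qquad\|S_n(E_n^a-\id)p-Tp\|_{n+1}\le C\theta^N\epsilon_n\|p\|_n.
$$
Write $T=T'+T''$, where $T'$ retains the monomials of degree at most $a$. Then $\|T''p\|_{n+1}\le C\theta^{a+\varrho}\epsilon_n\|p\|_n$. The map $U_n+T'$ is invertible on $\mcP_a$, and $p=(U_n+T')^{-1}q$ satisfies $\|p\|_n\le C\|q\|_n\le C\theta^{-a}\|q\|_{n+1}$. Define $E_{n+1}^aq=S_nE_n^ap$. Since
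$$
E_{n+1}^aq-q=(S_n-U_n)p+T''p+\{S_n(E_n^a-\id)p-Tp\},
$$
we get $\|E_{n+1}^aq-q\|_{n+1}\le C(\theta^{-a}\eta_N(t_n)+\theta^\varrho\epsilon_n)\|q\|_{n+1}$. This proves \eqref{eq:epsilon}.

Let $E_n:\mcP\to V_n$ act as $E_n^a$ on the monomials of degree exactly $a$. Then $\|E_np-p\|_n\le C\epsilon_n\|p\|_n\le\frac12\|p\|_n$. Counting dimensions, we see that $E_n$ maps each $\mcP_a$ bijectively onto $V_n^a$, and that $Q_{t_0-t_n}$ is injective on $\mcP$.

\medskip\noindent
{\bf (2) Splitting by growth rates.}\
The map $M_n=E_{n+1}^{-1}S_nE_n$ preserves each $\mcP_a$. From
$$
E_{n+1}(M_n-U_n)=S_n(E_n-\id)+(S_n-U_n)-(E_{n+1}-\id)U_n,
$$
we get $\|(M_n-U_n)p\|_n\le C_\theta\epsilon_{n+1}\|p\|_n$. In particular, $\|p\|_n\le C\|M_np\|_n$. Therefore
\begin{align}\label{eq:inverse}
\|\psi\|_n\le C\theta^{-\max\bbD}\|S_n\psi\|_{n+1}\le\tfrac12\theta^{-\nu}\|S_n\psi\|_{n+1},\qquad\psi\in V_n.
\end{align}
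Let $B_n$ be the matrix of $M_n$ from the basis $\{t_n^{-|\bfk|/\ell}(\cdot-x)^\bfk\}$ to the corresponding basis at level $n+1$. These matrices are uniformly bounded and block upper triangular, with blocks indexed by $\bbD$. Their diagonal blocks are $B_n^{aa}=\theta^a(I+O(C_\theta\epsilon_{n+1}))$.

Let $B_n'$ be the block diagonal part of $B_n$. We look for block upper triangular matrices $H_n$ with $H_n^{aa}=I$ and $B_nH_n=H_{n+1}B_n'$. For $b<a$, this equation reads
$$
H_n^{ba}=(B_n^{bb})^{-1}\Big(H_{n+1}^{ba}B_n^{aa}-\sum_{b<c\le a}B_n^{bc}H_n^{ca}\Big).
$$
As a function of the bounded sequence $(H_n^{ba})_n$, the right-hand side is a contraction with constant $4\theta^{a-b}\le1/2$. By downward induction on $b$, we obtain a solution such that $H_n$ and $H_n^{-1}$ are bounded uniformly in $n$ and $x$.

Put $\hat\tau=(t_0^{|\bfk|/\ell}\tau_\bfk)_\bfk$, and let $\Phi_x\tau$ be the polynomial with coordinates $H_0\hat\tau$ at level $0$. Property (1) holds. The coordinates of $E_n^{-1}Q_{t_0-t_n}\Phi_x\tau$ at level $n$ are $H_nB_{n-1}'\cdots B_0'\hat\tau$. Thus $\|Q_{t_0-t_n}\Phi_x\tau\|_n$ is comparable to $\sum_at_n^{a/\ell}|\tau|_a$, up to the factor $\exp(C_\theta\sum_{j\le n}\epsilon_j)$. This factor is bounded in the Dini case. If $\varepsilon>0$, it is at most $\theta^{-n\varepsilon}$ by the choice of $t_0$. We have proved \eqref{eq:twosided} for $s=t_n$. The case $t_{n+1}<s<t_n$ follows from the boundedness of $Q_{t_n-s}$ and $Q_{s-t_{n+1}}$.

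\medskip\noindent
{\bf (3) Expansion of a general function.}\
First let $t=t_m$ and $\|g\|_m=1$. Put $g_m=g$. Given $g_n$, let $p_n$ be the polynomial from Lemma \ref{lem:onestep}(2), and set
$$
\psi_{n+1}=E_{n+1}p_n\in V_{n+1},\qquad g_{n+1}=S_ng_n-\psi_{n+1}.
$$
Then $\|\psi_{n+1}\|_{n+1}\le C\|g_n\|_n$ and $\|g_{n+1}\|_{n+1}\le C(\theta^N+\epsilon_{n+1})\|g_n\|_n\le\theta^\nu\|g_n\|_n$. For $j>n\ge m$, let $\psi_{j,n}\in V_n$ be the preimage of $\psi_j$ under $Q_{t_n-t_j}$. By \eqref{eq:inverse},
$$
\|\psi_{j,n}\|_n\le C_\theta2^{n-j}\theta^{\nu(n-m)}.
$$
Hence $\psi=\sum_{j>m}\psi_{j,m}$ converges in $V_m$. Induction on $n$ gives
$$
Q_{t_m-t_n}(g-\psi)=g_n-\sum_{j>n}\psi_{j,n},
$$
and the $\|\cdot\|_n$ norm of this function is $O(\theta^{\nu(n-m)})$. Define $J_{t_m}(x,g)$ by $\psi=Q_{t_0-t_m}\Phi_xJ_{t_m}(x,g)$. Then \eqref{eq:jet} holds for $s=t_n$ with $n\ge m$, and hence for all $s\le t_m$. For general $t$, take the least $m$ with $t_m\le t$ and apply this to $Q_{t-t_m}g$. Since $t_m\ge t_1t$, we obtain (3).

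By the lower bound in \eqref{eq:twosided}, there is at most one $\tau$ such that $\|Q_{t-s}g-Q_{t_0-s}\Phi_x\tau\|_{x,s}=O(s^{\nu/\ell})$ as $s\downarrow0$. This implies the linearity of $J_t(x,\cdot)$ and property (4).
\end{proof}

\section{Multilevel Schauder estimate}\label{sec:schauder}

\subsection{Regularizing kernels and Taylor systems}

\begin{defi}\label{def:kernel}
Let $\bar\beta>0$ and $\delta\ge0$. A jointly measurable family of continuous kernels $K_t(x,y)$ is \emph{$\bar\beta$-regularizing of smoothness $\delta$} if the following hold for times in $(0,2]$.
\begin{itemize}
\item[(i)] $\int K_s(x,z)Q_t(z,y)dz=K_{s+t}(x,y)$.
\item[(ii)] $|\partial_x^\bfk K_t(x,y)|\lesssim t^{(\bar\beta-|\bfk|)/\ell-1}G_t(x-y)$ for $\bfk={\bf 0}$ and for $|\bfk|<\delta$.
\item[(iii)] For $|\bfk|<\delta$ and $\|h\|^\ell\le t$,
$$
\bigg|\partial_x^\bfk K_t(x+h,y)-\sum_{|\bfk+\bfj|<\delta}\frac{h^\bfj}{\bfj!}\partial_x^{\bfk+\bfj}K_t(x,y)\bigg|
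\lesssim\|h\|^{\delta-|\bfk|}t^{(\bar\beta-\delta)/\ell-1}G_t(x-y).
$$
\end{itemize}
\end{defi}

For $\delta>0$ this is \cite[Definition 5.1]{Hos23}. For $\delta=0$, only (i) and the size estimate remain. We fix such a kernel. The next definition lists the properties of Taylor expansions which the Schauder estimate uses. In a graded space, $P_a$ is the projection to degree $a$, and $\|\tau\|_a$ is the norm of $P_a\tau$.

\begin{defi}
Let $0<\hat\beta\le\bar\beta$. A \emph{Taylor system of gain $\hat\beta$ and order $\zeta$} consists of a finite dimensional space $\sfV=\bigoplus_{a\in\sfA}\sfV_a$, with a finite set $\sfA\subset(-\infty,\zeta)$, and linear maps
$$
\pi_x:\sfV\to\mcX,\qquad\gamma_{yx}:\sfV\to\sfV,\qquad D_t(x,\cdot):\mcX\to\sfV,
$$
which satisfy the following uniformly in $x,y,z\in\bbR^d$ and $0<s\le t\le1$.
\begin{itemize}
\item[(T1)] $\pi_y\gamma_{yx}=\pi_x$, $\gamma_{zy}\gamma_{yx}=\gamma_{zx}$, and $D_t(x,g)=D_s(x,Q_{t-s}g)$. The map $\gamma_{yx}-\id$ strictly lowers the degree.
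\item[(T2)] For $\tau\in\sfV_a$ and $b<a$,
$$
\|\pi_x\tau\|_{x,s}\lesssim s^{a/\ell}\|\tau\|_a,\qquad\|\gamma_{yx}\tau\|_b\lesssim\|y-x\|^{a-b}\br{y-x}_1^N\|\tau\|_a.
$$
\item[(T3)] $\|D_t(x,g)\|_a\lesssim t^{(\hat\beta-a)/\ell-1}\|g\|_{x,t}$.
\item[(T4)] $\|D_t(y,g)-\gamma_{yx}D_t(x,g)\|_a\lesssim\|y-x\|^{\zeta-a}t^{(\hat\beta-\zeta)/\ell-1}\|g\|_{x,t}$ if $\|y-x\|^\ell\le t$.
\item[(T5)] $\|K_tg-\pi_xD_t(x,g)\|_{x,s}\lesssim s^{\zeta/\ell}t^{(\hat\beta-\zeta)/\ell-1}\|g\|_{x,t}$.
\end{itemize}
\end{defi}

By (T1), (T3), and \eqref{eq:average}, the map $D_t(x,\cdot)$ is an integral operator. It is continuous in $x$ by (T4). These facts ensure the measurability of the integrands below.

\begin{exam}\label{ex:classical}
Let $N\ge\delta$ and $\sfV^0=\spa\{X^\bfk\}_{|\bfk|<\delta}$, where $X^\bfk$ has degree $|\bfk|$. Put
$$
\pi_x^0X^\bfk=(\cdot-x)^\bfk,\qquad\gamma^0_{yx}X^\bfk=(X+y-x)^\bfk,\qquad
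D_t^0(x,g)=\sum_{|\bfk|<\delta}\partial^\bfk K_t(x,g)\frac{X^\bfk}{\bfk!}.
$$
By Definition \ref{def:kernel}, this is a Taylor system of gain $\bar\beta$ and order $\delta$. For (T5), use (iii) within distance $t^{1/\ell}$ of $x$, and estimate the terms separately by (ii) elsewhere. If $\delta=0$, then $\sfV^0=\{0\}$.
\end{exam}

Flatness allows us to extend this system to any order. Put
$$
\Sigma=\big(\bbN[\mfs]\cap[0,\delta)\big)\cup\big((\bbN[\mfs]+\bar\beta-\ell)\cap[\delta,\infty)\big).
$$
If $\bbN[\mfs]=\bbN$ and $\ell-\bar\beta\in\bbN$, as for the usual elliptic and parabolic operators, then $\Sigma=\bbN$.

\begin{thm}\label{thm:taylor}
Assume either that $Q$ is flat and $\hat\beta<\bar\beta$, or that $Q$ is Dini flat and $\hat\beta=\bar\beta$. Let $\zeta_0\in\bbR$, $\delta'<\delta$, and $N>\ell+(\zeta_0\vee\delta)$. Then there is a Taylor system on $\sfV=\sfV^0\oplus\sfY$, of gain $\hat\beta$ and of some order $\zeta>\zeta_0$, with the following properties.
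\begin{itemize}
\item[(1)] $(\pi,\gamma)=(\pi^0,\gamma^0)$ on $\sfV^0$, and the $\sfV^0$ component of $D_t$ is $D_t^0$.
\item[(2)] Every $Y_\bfk$ has degree greater than $\delta'$. In the Dini case, $\sfA\subset\Sigma\cup(\delta',\delta)$.
\end{itemize}
\end{thm}

\begin{proof}
{\bf (1) Degrees.}\
Put $m=\ell-\bar\beta$. Choose $\nu<N$ larger than both $\max\bbD$ and $\ell+(\zeta_0\vee\delta)$. Increasing $\delta'$, we may assume that it exceeds all degrees of $\sfV^0$. A system of a given gain also has every smaller gain, so we may assume $\bar\beta-\hat\beta<\nu-\max\bbD$. Put $\zeta=\nu+\hat\beta-\ell$, so that $\zeta>\zeta_0\vee\delta$.

Let $\kappa\in(0,1/2)$ be small. Put $\kappa'=\kappa$ if $\hat\beta<\bar\beta$, and $\kappa'=0$ otherwise. We give $Y_\bfk$ the degree $\chi(|\bfk|)$, where
$$
\chi(a)=\max\{\delta-\kappa(N-a),\ a-m-\kappa'(1+a)\}.
$$
This function is strictly increasing and $(1-\kappa')$-Lipschitz. Let $\varepsilon=\kappa'\varrho/2$, where $\varrho\in(0,1]$ is a lower bound for the gaps in $\bbD$. For small $\kappa$, assertion (2) holds, and for $a,b\in\bbD$ we have
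\begin{gather}
0<\chi(a)-\chi(b)\le a-b-2\varepsilon\qquad(b<a),\label{eq:chi1}\\
a+\varepsilon+\hat\beta-\ell\le\chi(a)\le\delta\vee(a-m-\varepsilon)<\zeta.\label{eq:chi2}
\end{gather}
We apply Proposition \ref{prop:adapted} with these $\nu$ and $\varepsilon$. From now on, constants may depend on $t_0$ and $t_1$.

\medskip\noindent
{\bf (2) Definition of the system.}\
Write the classical remainders as
$$
R_t(x;g)=K_tg-\pi_x^0D_t^0(x,g),\qquad R_t(y,x;g)=D_t^0(y,g)-\gamma_{yx}^0D_t^0(x,g).
$$
Neither changes when $(t,g)$ is replaced by $(s,Q_{t-s}g)$. For $\tau\in\sfY$ and $g\in\mcX$, define
\begin{gather*}
\pi_x\tau=R_{t_0}(x;\Phi_x\tau),\qquad\gamma_{yx}\tau=\Phi_y^{-1}\Phi_x\tau+R_{t_0}(y,x;\Phi_x\tau),\\
D_t(x,g)=D_t^0(x,g)+J_t(x,g).
\end{gather*}
For $p\in\mcP$, the element $[p]_x=\Phi_x^{-1}p+D_{t_0}^0(x,p)$ satisfies $\gamma_{yx}[p]_x=[p]_y$ and $\pi_x[p]_x=K_{t_0}p$. These elements and $\sfV^0$ span $\sfV$. Together with Proposition \ref{prop:adapted}(1) and (4), this proves (T1).

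Let $s\in(0,1]$, $s'=t_1s$, and $\|y-x\|^\ell=s$. Define
$$
\Omega_s(t,g)=\|R_t(x;g)\|_{x,s}+\sum_bs^{b/\ell}\|R_t(y,x;g)\|_b.
$$
Estimating each term separately by Definition \ref{def:kernel}(ii), we have for $t\ge s'$
\begin{align}\label{eq:Omega}
\Omega_s(t,g)=\Omega_s(s',Q_{t-s'}g)\lesssim s^{-m/\ell}\|Q_{t-s'}g\|_{x,s'}.
\end{align}

\medskip\noindent
{\bf (3) Proof of (T2).}\
By \eqref{eq:Omega} and \eqref{eq:twosided}, we have $\Omega_s(t_0,\Phi_xY_\bfk)\lesssim s^{(|\bfk|-m-\varepsilon)/\ell}$. The same quantity is $O(s^{\delta/\ell})$. This follows from (T4) and (T5) for Example \ref{ex:classical} if $s\le t_0$, and from the preceding bound if $s>t_0$. By \eqref{eq:chi2}, it is therefore $O(s^{\chi(|\bfk|)/\ell})$. This controls $\pi_xY_\bfk$ and the $\sfV^0$ component of $\gamma_{yx}Y_\bfk$. For the $\sfY$ component, \eqref{eq:twosided} at $y$ and at $x$ gives
$$
s^{(b+\varepsilon)/\ell}|\Phi_y^{-1}\Phi_xY_\bfk|_b\lesssim\|Q_{t_0-s'}\Phi_xY_\bfk\|_{y,s'}\lesssim s^{(|\bfk|-\varepsilon)/\ell},
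$$
which suffices by \eqref{eq:chi1}. If $\|y-x\|>1$, all entries of $\gamma_{yx}$ are $O(\br{y-x}_1^N)$ by Proposition \ref{prop:adapted}(1).

\medskip\noindent
{\bf (4) Proof of (T3)--(T5).}\
Let $\|g\|_{x,t}=1$. Using \eqref{eq:twosided} and \eqref{eq:jet} at the scale $t_1t$, and then \eqref{eq:chi2}, we get
$$
|J_t(x,g)|_a\lesssim t^{-(a+\varepsilon)/\ell}\le t^{(\hat\beta-\chi(a))/\ell-1}.
$$
This is (T3). Now let $s\le t$, and put $e_x=Q_{t-s'}g-Q_{t_0-s'}\Phi_xJ_t(x,g)$. Then $K_tg-\pi_xD_t(x,g)=R_{s'}(x;e_x)$, and the $\sfV^0$ component of $D_t(y,g)-\gamma_{yx}D_t(x,g)$ is $R_{s'}(y,x;e_x)$. By \eqref{eq:Omega} and \eqref{eq:jet},
$$
\Omega_s(s',e_x)\lesssim s^{-m/\ell}(s/t)^{\nu/\ell}\le s^{\zeta/\ell}t^{(\hat\beta-\zeta)/\ell-1}.
$$
This proves (T5) and the $\sfV^0$ part of (T4). The $\sfY$ component is $\tau=J_t(y,g)-\Phi_y^{-1}\Phi_xJ_t(x,g)$. It satisfies $Q_{t_0-s'}\Phi_y\tau=e_x-e_y$. By \eqref{eq:twosided}, \eqref{eq:jet}, and \eqref{eq:chi2},
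$$
|\tau|_a\lesssim s^{-(a+\varepsilon)/\ell}(s/t)^{\nu/\ell}\le s^{(\zeta-\chi(a))/\ell}t^{(\hat\beta-\zeta)/\ell-1}.
$$
This completes the proof of (T4).
\end{proof}

\subsection{Models and modelled distributions}

We recall the framework of \cite[Section 3]{Hos23}. An index is a pair $\bfa=(r(\bfa),i(\bfa))\in\bbR\times[1,\infty]$. We write $\bfb\prec\bfa$ if $r(\bfb)<r(\bfa)$ and $i(\bfb)\ge i(\bfa)$. In that case, $\bfa\ominus\bfb$ is defined by $r(\bfa\ominus\bfb)=r(\bfa)-r(\bfb)$ and $1/i(\bfa\ominus\bfb)=1/i(\bfa)-1/i(\bfb)$. We also put $\bfa\oplus\beta=(r(\bfa)+\beta,i(\bfa))$.

A \emph{regularity-integrability structure} $\scT=(\bfA,\bfT,\bfG)$ consists of a sum of Banach spaces $\bfT=\bigoplus_{\bfa\in\bfA}\bfT_\bfa$ and a group $\bfG$ of continuous operators with $(\Gamma-\id)\bfT_\bfa\subset\bigoplus_{\bfb\prec\bfa}\bfT_\bfb$. Only finitely many elements of $\bfA$ lie below any given index. We fix an arbitrary index $\bfc$. After discarding irrelevant components, we assume $\bfa\prec\bfc$ for all $\bfa\in\bfA$. We put $\mcE=\{r(\bfa)\}_{\bfa\in\bfA}\cup\{r(\bfc)\}$, and fix $\alpha_0\le0\wedge\min\mcE$, $\beta\in(0,\bar\beta]$, and
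\begin{align}\label{eq:N}
N>\max\{|\mfs|+r(\bfc)-\alpha_0,\ \ell+r(\bfc)+\beta,\ \ell+\delta\}.
\end{align}

A weight is a continuous function $w:\bbR^d\to(0,1]$ with an even continuous control function $w^*\ge1$ such that $w(x+y)\le w^*(x)w(y)$. We set $\|g\|_{L^p(w)}=\|gw\|_{L^p}$. Translation by $h$ multiplies this norm by at most $w^*(h)$. We fix weights $w,v$ with $(w^*)^2v^*\le W$. This covers the weights in \cite[Example 2.7]{Hos23}.

Distributions enter only through their images under the semigroup. An \emph{orbit} $Z$ is a family $\{Q_tZ\}_{0<t\le1}\subset\mcX$ with $Q_s(Q_tZ)=Q_{s+t}Z$. Every element of $\mcX$, and of the Besov spaces $B_p^{\alpha,Q}(wv)$ of \cite{Hos23}, defines an orbit. We put
$$
|Z|_{x,t}=\|Q_{t/2}Z\|_{x,t},\qquad K_tZ=K_{t/2}Q_{t/2}Z,\qquad D_t(x,Z)=D_{t/2}(x,Q_{t/2}Z).
$$

\begin{defi}
A \emph{model} $M=(\Pi,\Gamma)$ consists of measurable families of linear maps $\Pi_x$ from $\bfT$ to orbits and of operators $\Gamma_{yx}\in\bfG$, such that $\Pi_y\Gamma_{yx}=\Pi_x$, $\Gamma_{zy}\Gamma_{yx}=\Gamma_{zx}$, and the following quantities are finite:
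\begin{align*}
\|\Pi\|&=\max_\bfa\sup_{0<t\le1}t^{-r(\bfa)/\ell}\big\|Q_t(x,\Pi_x(\cdot))\big\|_{L_x^{i(\bfa)}(w;\bfT_\bfa^*)},\\
\|\Gamma\|&=\max_{\bfb\prec\bfa}\sup_{h\ne0}
\frac{\big\|\|\Gamma_{(x-h)x}\|_{\bfT_\bfa\to\bfT_\bfb}\big\|_{L_x^{i(\bfa\ominus\bfb)}(w)}}{w^*(h)\|h\|^{r(\bfa\ominus\bfb)}}.
\end{align*}
For $f:\bbR^d\to\bfT$, put $\Delta_{x;h}f=f(x-h)-\Gamma_{(x-h)x}f(x)$. We write $f\in\mcD_v^\bfc(\Gamma)$ if
$$
\lp f\rp_{\bfc,v}=\max_\bfa\|f\|_{L^{i(\bfc\ominus\bfa)}(v;\bfT_\bfa)},\qquad
\|f\|_{\bfc,v}^\Gamma=\max_\bfa\sup_{h\ne0}\frac{\|\Delta_{x;h}f\|_{L_x^{i(\bfc\ominus\bfa)}(v;\bfT_\bfa)}}{v^*(h)\|h\|^{r(\bfc\ominus\bfa)}}
$$
are finite. An orbit $\Lambda$ is a \emph{reconstruction} of $f$ if $\Lambda_x=\Lambda-\Pi_xf(x)$ satisfies
$$
\lb\Lambda\rb=\sup_{0<t\le1}t^{-r(\bfc)/\ell}\|Q_t(x,\Lambda_x)\|_{L_x^{i(\bfc)}(wv)}<\infty.
$$
\end{defi}

We write $\tri M\tri=\|\Pi\|+\|\Gamma\|$ and $\tri f\tri=\lp f\rp_{\bfc,v}+\|f\|_{\bfc,v}^\Gamma$. The distances $\tri\cdot\,;\cdot\tri$ and $\lb\cdot\,;\cdot\rb$ are obtained by replacing $\Pi$, $\Gamma$, $f$, $\Delta_{x;h}f$, and $\Lambda_x$ by differences. Unlike \cite{Hos23}, we do not require models to be limits of smooth ones. We abbreviate
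$$
L_1=\|\Pi\|(1+\|\Gamma\|),\qquad L_2=\lb\Lambda\rb+\|\Pi\|\|f\|_{\bfc,v}^\Gamma.
$$

\begin{lem}\label{lem:input}
For $\bfa\in\bfA$ and $t\in(0,1]$,
$$
\Big\|\sup_{\tau\in\bfT_\bfa,\,\|\tau\|_\bfa\le1}|\Pi_x\tau|_{x,t}\Big\|_{L_x^{i(\bfa)}(w^2)}\lesssim L_1t^{r(\bfa)/\ell},\qquad
\big\||\Lambda_x|_{x,t}\big\|_{L_x^{i(\bfc)}(wv)}\lesssim L_2t^{r(\bfc)/\ell}.
$$
\end{lem}

\begin{proof}
We have $\Pi_x=\Pi_{x-z}\Gamma_{(x-z)x}$ and $\Lambda_x=\Lambda_{x-z}+\Pi_{x-z}\Delta_{x;z}f$. Expanding in components and applying H\"older's inequality, as in \cite[Remark 3.4]{Hos23}, we get
\begin{align}\label{eq:offdiag}
\begin{aligned}
\|Q_t(x-z,\Pi_x(\cdot))\|_{L_x^{i(\bfa)}(w^2;\bfT_\bfa^*)}&\lesssim L_1W(z)\br{z}_t^{r(\bfa)-\alpha_0}t^{r(\bfa)/\ell},\\
\|Q_t(x-z,\Lambda_x)\|_{L_x^{i(\bfc)}(wv)}&\lesssim L_2W(z)\br{z}_t^{r(\bfc)-\alpha_0}t^{r(\bfc)/\ell}.
\end{aligned}
\end{align}
Now write $Q_{t/2}=Q_{t/4}Q_{t/4}$, and use \eqref{eq:average} and Minkowski's inequality. The integral in $z$ converges by \eqref{eq:N}.
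\end{proof}

The same computation shows that, for a model in the sense of \cite{Hos23}, the functions $Q_t\Pi_x\tau$ belong to $\mcX$ for almost every $x$. Such models are therefore included here, up to null sets.

\subsection{The estimate of arbitrary order}

Given a Taylor system, we define $\sfJ_\sigma(x,Z)=\int_0^1\sum_{a<\sigma+\beta}P_aD_t(x,Z)\,dt$ and
$$
\mcJ(x)\tau=\sum_{\bfa\in\bfA}\sfJ_{r(\bfa)}(x,\Pi_xP_\bfa\tau),\qquad\mcN(x)=\sfJ_{r(\bfc)}(x,\Lambda_x).
$$
If $\beta\le\hat\beta$, then by (T3) and Lemma \ref{lem:input} these integrals converge absolutely outside a null set independent of $\tau$. On that set we define them to be zero.

\begin{defi}
Let $\bar\scT=(\bar\bfA,\bar\bfT,\bar\bfG)$ be a regularity-integrability structure with $\sfV_a\subset\bar\bfT_{(a,\infty)}$ isometrically. Let $\mcI:\bfT\to\bar\bfT$ be a continuous linear map with $\mcI\bfT_\bfa\subset\bar\bfT_{\bfa\oplus\beta}$. A family $\{\bar\Gamma_{yx}\}\subset\bar\bfG$ is \emph{compatible} with $M$ if
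\begin{align}\label{eq:compatible}
\bar\Gamma_{yx}|_\sfV=\gamma_{yx},\qquad\bar\Gamma_{yx}(\mcI+\mcJ(x))=(\mcI+\mcJ(y))\Gamma_{yx}.
\end{align}
For $f\in\mcD_v^\bfc(\Gamma)$ with a reconstruction $\Lambda$, we set
$$
\mcK f(x)=\mcI f(x)+\mcJ(x)f(x)+\mcN(x).
$$
\end{defi}

Theorem \ref{thm:commute} will show that compatible families always exist. For objects on $\bar\scT$, we give the weights $w^2v$ and $w^3$ the control functions $(w^*)^2v^*\br{\cdot}_1^N$ and $(w^*)^3\br{\cdot}_1^N$. The polynomial factor affects only large increments.

\begin{thm}\label{thm:schauder}
Let $\{K_t\}$ be $\bar\beta$-regularizing of any smoothness $\delta\ge0$, and let $\bfc\in\bbR\times[1,\infty]$ be arbitrary. Assume one of the following.
\begin{itemize}
\item[(1)] $Q$ is flat and $\beta<\bar\beta$.
\item[(2)] $Q$ is Dini flat, $\beta=\bar\beta$, and $(\mcE+\bar\beta)\cap\Sigma=\emptyset$.
\end{itemize}
Then there is a Taylor system, depending only on $Q,K,W,N,\beta$, and $\mcE$, with the following property. For every model $M$, every compatible $\bar\Gamma$, every $f\in\mcD_v^\bfc(\Gamma)$, and every reconstruction $\Lambda$ of $f$, we have $\mcK f\in\mcD_{w^2v}^{\bfc\oplus\beta}(\bar\Gamma)$ and
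\begin{align}
\lp\mcK f\rp_{\bfc\oplus\beta,w^2v}&\lesssim(\|\mcI\|+L_1)\lp f\rp_{\bfc,v}+L_2,\label{eq:main1}\\
\|\mcK f\|_{\bfc\oplus\beta,w^2v}^{\bar\Gamma}&\lesssim(\|\mcI\|+L_1)\|f\|_{\bfc,v}^\Gamma+L_2.\label{eq:main2}
\end{align}
For two such sets of data with $\tri M^{(i)}\tri\le R$ and $\tri f^{(i)}\tri\le R$, we also have
$$
\tri\mcK f^{(1)};\mcK f^{(2)}\tri\le C_R\big(\tri M^{(1)};M^{(2)}\tri+\tri f^{(1)};f^{(2)}\tri+\lb\Lambda^{(1)};\Lambda^{(2)}\rb\big).
$$
\end{thm}

\begin{rem}
If $r(\bfc)+\beta<\delta$, no symbol $Y_\bfk$ occurs in $\mcK f$, and $\mcK$ is the operator of \cite[Theorem 5.12]{Hos23}. In that range the proof works with Example \ref{ex:classical} and needs no flatness.
\end{rem}

\begin{rem}\label{rem:small}
For fixed exponents in case (1), the proof of Proposition \ref{prop:adapted} uses only \eqref{eq:equi} and the smallness of $\eta_n(0+)$ for one $n$. The threshold and $n$ depend only on the exponents and on $G,W,C_1,\varpi$. By the proof of Proposition \ref{prop:examples}, any prescribed order is thus reached for $\dive A\nabla$ once the mean oscillation of $A$ at small scales is small enough.
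\end{rem}

We take $\hat\beta\in(\beta,\bar\beta)$ in case (1) and $\hat\beta=\bar\beta$ in case (2). We choose $\delta'<\delta$ so that $(\delta',\delta)$ does not meet $\mcE+\beta$, and apply Theorem \ref{thm:taylor} with $\zeta_0=r(\bfc)+\beta$. For $\sigma\in\mcE$, $a\in\sfA\cup\{\zeta\}$, and $s>0$, we then have
\begin{align}\label{eq:integrals}
\begin{aligned}
\int_0^{2s\wedge1}t^{(\sigma+\hat\beta-a)/\ell-1}dt&\lesssim s^{(\sigma+\beta-a)/\ell}&&\text{if }a<\sigma+\beta,\\
\int_{2s\wedge1}^1t^{(\sigma+\hat\beta-a)/\ell-1}dt&\lesssim s^{(\sigma+\beta-a)/\ell}&&\text{if }a\ge\sigma+\beta.
\end{aligned}
\end{align}
Indeed, the equality $a=\sigma+\beta$ can occur only when $\hat\beta>\beta$.

\begin{lem}\label{lem:key}
Fix $h\ne0$ and write $y=x-h$. Let $\|\cdot\|_*$ be a weighted $L^p$ norm in $x$. Let $Z_x=\sum_jZ_x^j$ be a finite sum of measurable families of orbits, and let $\sigma,\sigma_j\in\mcE$. Assume that, for $t\in(0,1]$,
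$$
\big\||Z_x|_{x,t}\big\|_*\le Lt^{\sigma/\ell},\qquad\big\||Z_x^j|_{y,t}\big\|_*\le L\|h\|^{\sigma-\sigma_j}t^{\sigma_j/\ell}.
$$
Then, for $b\in\sfA$ with $b<\sigma+\beta$,
$$
\Big\|P_b\Big(\sum_j\sfJ_{\sigma_j}(y,Z_x^j)-\gamma_{yx}\sfJ_\sigma(x,Z_x)\Big)\Big\|_*\lesssim L\|h\|^{\sigma+\beta-b}\br{h}_1^N.
$$
\end{lem}

\begin{proof}
The expression inside the norm is $\int_0^1\mcA_tdt$, where
$$
\mcA_t=\sum_{j:\,\sigma_j+\beta>b}P_bD_t(y,Z_x^j)-\sum_{b\le a<\sigma+\beta}P_b\gamma_{yx}P_aD_t(x,Z_x).
$$
Since $Z_x=\sum_jZ_x^j$, we can also write
\begin{align*}
\mcA_t={}&P_b\big(D_t(y,Z_x)-\gamma_{yx}D_t(x,Z_x)\big)\\
&-\sum_{j:\,\sigma_j+\beta\le b}P_bD_t(y,Z_x^j)+\sum_{a\ge\sigma+\beta}P_b\gamma_{yx}P_aD_t(x,Z_x).
\end{align*}
By (T2) and (T3), the terms indexed by $j$ and by $a$ in either formula have norms bounded by constant multiples of
$$
L\|h\|^{\sigma-\sigma_j}t^{(\sigma_j+\hat\beta-b)/\ell-1}\qquad\text{and}\qquad
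L\br{h}_1^N\|h\|^{a-b}t^{(\sigma+\hat\beta-a)/\ell-1},
$$
respectively. If $t\ge2\|h\|^\ell$, then by (T4) the remaining term obeys the second bound with $a=\zeta$. Use the first formula for $t\le2\|h\|^\ell$ and the second for $t>2\|h\|^\ell$. The claim follows from \eqref{eq:integrals} with $s=\|h\|^\ell$.
\end{proof}

The estimates in this proof are pointwise in $x$ before the norm is taken. The lemma therefore remains true with a supremum over a parameter inside all the norms $\|\cdot\|_*$.

\begin{proof}[Proof of Theorem \ref{thm:schauder}]
The estimate \eqref{eq:main1} follows from (T3), Lemma \ref{lem:input}, and H\"older's inequality. For $y=x-h$, the identities \eqref{eq:compatible} give
$$
\mcK f(y)-\bar\Gamma_{yx}\mcK f(x)=\mcI\Delta_{x;h}f+\big\{\mcJ(y)\Delta_{x;h}f+\mcN(y)-\gamma_{yx}\mcN(x)\big\}.
$$
The first term contributes at most $\|\mcI\|\|f\|_{\bfc,v}^\Gamma$ to \eqref{eq:main2}. The term in braces lies in $\sfV$, so it has to be measured in $\|\cdot\|_*=\|\cdot\|_{L_x^{i(\bfc)}(w^2v)}$. It is the expression in Lemma \ref{lem:key} for the decomposition
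$$
\Lambda_x=\Lambda_y+\sum_{\bfa\in\bfA}\Pi_yP_\bfa\Delta_{x;h}f.
$$
Here $\sigma=r(\bfc)$, and the summands have the exponents $r(\bfc)$ and $r(\bfa)$. By Lemma \ref{lem:input} and H\"older's inequality, the hypotheses hold with
$$
L\lesssim w^*(h)^2v^*(h)\big(L_1\|f\|_{\bfc,v}^\Gamma+L_2\big).
$$
This proves \eqref{eq:main2}.

The Taylor system is the same for all models. For two sets of data, we can thus apply Lemma \ref{lem:key} to the difference of the two decompositions. Its hypotheses follow as before, after each difference of products, here and in the proof of Lemma \ref{lem:input}, is written as $ab-a'b'=(a-a')b+a'(b-b')$. This gives the Lipschitz estimate.
\end{proof}

It remains to construct a compatible model and to identify the reconstruction of $\mcK f$. When the integrals converge, we define the orbit $KZ$ by $Q_s(KZ)=\int_0^1Q_sK_tZ\,dt$.

\begin{thm}\label{thm:commute}
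In the setting of Theorem \ref{thm:schauder}, let $\bar\bfT=\sfV\oplus\mcI\bfT$, where $\mcI\bfT_\bfa$ is a copy of $\bfT_\bfa$ with index $\bfa\oplus\beta$. Let $\bar\bfG$ be the group of all operators with the required triangular form.
\begin{itemize}
\item[(1)] The identities \eqref{eq:compatible} define a family $\bar\Gamma$ which satisfies the algebraic and analytic conditions of a model with weight $w^3$.
\item[(2)] Assume either $\alpha_0+\bar\beta>0$, or $Q_sK_t=K_{s+t}$ for all $s,t$. Put $\bar\Pi_x=\pi_x$ on $\sfV$, and
$$
\bar\Pi_x\mcI\tau=K\Pi_x\tau-\pi_x\mcJ(x)\tau.
$$
Then $(\bar\Pi,\bar\Gamma)$ is a model with weight $w^3$, and $K\Lambda$ is a reconstruction of $\mcK f$. More precisely,
$$
\big\|Q_s\big(x,K\Lambda-\bar\Pi_x\mcK f(x)\big)\big\|_{L_x^{i(\bfc)}(wv)}\lesssim L_2\,s^{(r(\bfc)+\beta)/\ell},\qquad0<s\le1.
$$
\end{itemize}
\end{thm}

\begin{proof}
(1) The identity $\bar\Gamma_{zy}\bar\Gamma_{yx}=\bar\Gamma_{zx}$ is immediate from \eqref{eq:compatible}. For $\tau\in\bfT_\bfa$,
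$$
\bar\Gamma_{yx}\mcI\tau=\mcI\Gamma_{yx}\tau+\{\mcJ(y)\Gamma_{yx}\tau-\gamma_{yx}\mcJ(x)\tau\}.
$$
The term in braces has degrees less than $r(\bfa)+\beta$, so $\bar\Gamma_{yx}\in\bar\bfG$. To estimate it, apply Lemma \ref{lem:key} to $\Pi_x\tau=\sum_\bfb\Pi_yP_\bfb\Gamma_{yx}\tau$ in $L_x^{i(\bfa)}(w^3)$, with the supremum over $\|\tau\|_\bfa\le1$. Lemma \ref{lem:input} gives the hypotheses with $L\lesssim w^*(h)^3L_1(1+\|\Gamma\|)$.

(2) Let $Z_x$ be either $\Pi_x\tau$ or $\Lambda_x$. Let $\sigma$, $L$, and $\|\cdot\|_*$ be the corresponding exponent, constant, and norm in Lemma \ref{lem:input}. We claim that
\begin{align}\label{eq:short}
\int_0^{2s\wedge1}\big\|\|Q_sK_tZ_x\|_{x,s}\big\|_*dt\lesssim Ls^{(\sigma+\bar\beta)/\ell}.
\end{align}
For $t\le2s$, the size estimate of $K_{t/2}$ and \eqref{eq:offdiag} give
\begin{align*}
\|K_t(x-z,Z_x)\|_*&\lesssim LW(z)\br{z}_t^{\sigma-\alpha_0}t^{(\sigma+\bar\beta)/\ell-1}\\
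&\lesssim LW(z)\br{z}_s^{\sigma-\alpha_0}s^{(\sigma-\alpha_0)/\ell}t^{(\alpha_0+\bar\beta)/\ell-1}.
\end{align*}
If $\alpha_0+\bar\beta>0$, this and \eqref{eq:average} prove \eqref{eq:short}. In the other case, $Q_sK_tZ=K_{(s+t)/2}Q_{(s+t)/2}Z$. Hence $\|Q_sK_tZ\|_{x,s}\lesssim s^{\bar\beta/\ell-1}|Z|_{x,s}$, and \eqref{eq:short} follows again. In particular, $KZ_x$ is defined for almost every $x$. Since $\Pi_x\bfT$ does not depend on $x$, the orbits $K\Pi_x\tau$ and $K\Lambda$ are all defined.

Next we estimate $Q_s(x,KZ_x-\pi_x\sfJ_\sigma(x,Z_x))$ by splitting the integral in $t$ at $2s\wedge1$. For small $t$, we use \eqref{eq:short} and treat the terms $\pi_xP_aD_t(x,Z_x)$ with $a<\sigma+\beta$ separately. For large $t$, we write the integrand as
$$
\big(K_tZ_x-\pi_xD_t(x,Z_x)\big)+\sum_{a\ge\sigma+\beta}\pi_xP_aD_t(x,Z_x).
$$
By (T2) and (T3), the term of degree $a$ contributes $O(Ls^{a/\ell}t^{(\sigma+\hat\beta-a)/\ell-1})$. By (T5), the term in parentheses obeys the same bound with $a=\zeta$. Thus \eqref{eq:integrals} gives
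$$
\big\|Q_s\big(x,KZ_x-\pi_x\sfJ_\sigma(x,Z_x)\big)\big\|_*\lesssim Ls^{(\sigma+\beta)/\ell}.
$$
For $Z_x=\Pi_x\tau$, this is the analytic bound for $\bar\Pi_x\mcI\tau$. The identity $\bar\Pi_x(\mcI+\mcJ(x))=K\Pi_x$ implies both $\bar\Pi_y\bar\Gamma_{yx}=\bar\Pi_x$ and $K\Lambda-\bar\Pi_x\mcK f(x)=K\Lambda_x-\pi_x\mcN(x)$. The case $Z_x=\Lambda_x$ therefore gives the last assertion.
\end{proof}

\section{Optimality of the assumptions}\label{sec:optimal}

In this section, $\mfs=(1,\dots,1)$, $\ell=\bar\beta=2$, and $K_t=Q_t$. All weights are $1$ and all integrability exponents are $\infty$. As in \cite{Hai14}, we read the bounds as holding at every point; the proofs of Section \ref{sec:schauder} apply equally with this convention.

We say that a function $u$ \emph{lifts at order $\sigma$} to a model $(\Pi,\Gamma)$ if it is a reconstruction of some $F\in\mcD^{(\sigma,\infty)}(\Gamma)$. In that case, \eqref{eq:offdiag} shows that for $|y-x|\le s\le1$ and $\tau$ of degree $a$,
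\begin{align}\label{eq:lift}
|Q_{s^2}(y,\Pi_x\tau)|\lesssim s^a\|\tau\|_a,\qquad|Q_{s^2}(y,u-\Pi_xF(x))|\lesssim s^\sigma.
\end{align}
A model is called \emph{finite dimensional} if its model space is. No relation between the model and the operator is assumed.

Both examples use radial stretchings. These are a classical source of irregular solutions; compare \cite{PS72,JMV09}. Let $(r,\vartheta)$ be polar coordinates in the $(x_1,x_2)$ plane, and let $\alpha(r)$ be bounded above and away from zero. Let $A$ have the eigenvalue $1/\alpha(r)$ in the radial direction, $\alpha(r)$ in the angular direction, and $1$ in the remaining directions. With $\rho(r)=\exp\int_1^r\alpha(s)\frac{ds}s$, we have
\begin{align}\label{eq:polar}
\mcL=\dive A\nabla=\frac{\alpha}{r^2}\big((\rho\partial_\rho)^2+\partial_\vartheta^2\big)+\sum_{i\ge3}\partial_i^2.
\end{align}
For each integer $k\ge1$, the function $\phi_k=\rho^k\cos k\vartheta$ is a weak solution of $\mcL\phi_k=0$ with polynomial growth. Hence $e^{t\mcL}\phi_k=\phi_k$. By the estimates recalled in Proposition \ref{prop:examples}, $e^{t\mcL}$ satisfies all the conditions of \cite[Definition 2.6]{Hos23}.

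\subsection{Semigroups which are not flat}

A function $f$ in the H\"older space $C_b^c$, $c>0$, is the reconstruction of its Taylor expansion. If $Q$ is flat, Section \ref{sec:schauder} thus provides, for each $\beta\in(0,2)$, one finite dimensional model to which all the functions $Kf$ lift at order $c+\beta$.

\begin{thm}\label{thm:counter1}
Let $d\ge2$ and $0<\alpha_-<\alpha_+$. There is a profile $\alpha$ with values in $\{\alpha_-,\alpha_+\}$ such that $Q_t=e^{t\mcL}$ has the following property. Suppose that $c,\sigma>0$ and an integer $k\ge1$ satisfy
$$
k\alpha_-<\sigma,\qquad c+2<k\alpha_+.
$$
Then there is no finite dimensional model to which all $Kf$, $f\in C_b^c$, lift at order $\sigma$.
\end{thm}

\begin{rem}\label{rem:consequences}
Take $\alpha_-=1$ and $\alpha_+=1+\eta$, so that $\|A-I\|_\infty\le\eta$. If $c>1+3/\eta$, the hypotheses hold with $\sigma=c$ and $k\in[c-1,c)$. There is then no gain of regularity at all. In particular, the threshold in Remark \ref{rem:small} must depend on the order.

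Next take $d=2$, $\alpha_-<1/2$, and $\alpha_+=1/\alpha_-$. By \cite{PS72}, planar solutions for symmetric coefficients with eigenvalues in $[\alpha_-,1/\alpha_-]$ satisfy the interior H\"older estimate with exponent $\alpha_-$. By the usual Campanato argument for bounded right-hand sides, $Q_t$ has every smoothness $\delta<\alpha_-$. On the other hand, the theorem with $k=1$ and small $c$ excludes every order $\sigma>\alpha_-$. So the threshold in \eqref{eq:ceiling} is sharp for general semigroups.
\end{rem}

\begin{proof}
Put $r_m=e^{-(2m+1)!}$ and $s_m=e^{-(2m+2)!}$ for $m\ge1$. Let $\alpha=\alpha_-$ on $\bigcup_m[s_m,r_m)$, and $\alpha=\alpha_+$ elsewhere. Then
$$
\rho(r_m)=r_m^{\alpha_++o(1)},\qquad\rho(s_m)=s_m^{\alpha_-+o(1)}.
$$
Let $\psi\in C_c^\infty((-2,2))$ be equal to $1$ near $[-1,1]$. Put $u_m=\psi(r/r_m)\phi_k$ and $f_m=-\mcL u_m$. The function $f_m$ is supported in $\{r_m<r<2r_m\}$, where $\alpha$ is constant. By scaling, $\|f_m\|_{C_b^c}\lesssim\rho(r_m)^kr_m^{-2-c}$, which is summable. For $b\in\ell^\infty$, the series $u=\sum b_mu_m$ and $f=\sum b_mf_m$ therefore converge in $C_b$ and $C_b^c$ respectively, and $Kf=u-Q_1u$. Let $y_m=(s_m,0,\dots,0)$ and $B_m=b_1+\dots+b_m$. We claim that
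\begin{align}\label{eq:partial}
Q_{s_m^2}(y_m,Kf)=(B_m+O(1))\,\rho(s_m)^k.
\end{align}

Counting the radii $r_j$ between $r$ and $s_m$ gives $|u-B_m\phi_k|\lesssim(1+|\log(r/s_m)|)\rho(r)^k$. Moreover, $\rho(r)/\rho(s_m)\le\max_\pm(r/s_m)^{\alpha_\pm}$. By the Gaussian bound and $Q_t\phi_k=\phi_k$, the estimate \eqref{eq:partial} holds with $u$ in place of $Kf$.

It remains to show that $|Q_{1+t}u|\lesssim\rho^k$ for $r\le1$ and $t\le1$. The functions $\mcL^jQ_{1+t}u$ are bounded uniformly in $t$. By symmetry they have the form $g_j\cos k\vartheta$, where $g_j$ is a function of $z=\log\rho$. By \eqref{eq:polar},
$$
g_j''-k^2g_j=\alpha^{-1}r^2g_{j+1}.
$$
Choose an irrational $\epsilon\in(0,2/\alpha_+)$, so that $r^2\le e^{\epsilon z}$ for $z\le0$. A bounded solution of $g''-k^2g=H$ on $(-\infty,0]$ has the form
$$
g(z)=Ce^{kz}-\frac1{2k}\int_{-\infty}^0e^{-k|z-z'|}H(z')dz'.
$$
Hence $|g_{j+1}|\lesssim e^{az}$ implies $|g_j|\lesssim e^{(k\wedge(a+\epsilon))z}$, provided that $a\ge0$ and $a+\epsilon\ne k$. Starting from $a=0$ at an index larger than $k/\epsilon$, we reach $|g_0|\lesssim e^{kz}$. This proves \eqref{eq:partial}.

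Suppose now that every $Kf$ lifts to one finite dimensional model. By \eqref{eq:lift} at $x=0$, the sequences $(Q_{s_m^2}(y_m,Kf))_m$ lie in a finite dimensional space, modulo sequences which are $O(s_m^\sigma)$. They are therefore $O(s_m^\sigma)$ for all $b$ in a subspace of finite codimension in $\ell^\infty$. Since $s_m^\sigma=o(\rho(s_m)^k)$, \eqref{eq:partial} shows that all such $b$ have bounded partial sums. But the sequences $(m^{-a})_m$, $0<a<1$, are linearly independent modulo sequences with bounded partial sums. This is a contradiction.
\end{proof}

\subsection{Moduli which are not Dini}

For $\bfT=\{0\}$ and $c\in(-1,0)$, every bounded continuous $\Lambda$ is a reconstruction of $f=0$. If $Q$ is Dini flat, Section \ref{sec:schauder} provides one finite dimensional model to which every $K\Lambda$ has a lift $F$ of order $c+2$, with
\begin{align}\label{eq:lossless}
\|F(y)-\Gamma_{yx}F(x)\|_a\lesssim|y-x|^{c+2-a}\sup_{0<t\le1}t^{-c/2}\|Q_t\Lambda\|_\infty,\qquad|y-x|\le1.
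\end{align}

\begin{thm}\label{thm:counter2}
Let $d\ge3$. Let $\omega$ be a concave modulus of continuity with $\omega(0+)=0$ and $\int_0^1\omega(r)\frac{dr}r=\infty$. There is a coefficient $A$ with $|A(x)-A(y)|\lesssim\omega(|x-y|)$ such that, for $Q_t=e^{t(\mcL-1)}$ and any $c\in(-1,0)$, no finite dimensional model has the above property.
\end{thm}

\begin{proof}
We may assume $\omega\le1/2$. Take $\alpha=1-\omega$. The bound on $A$ follows from the concavity of $\omega$. As $s\downarrow0$, we have
$$
\rho(s)/s\to\infty,\qquad\rho(s)=s^{1-o(1)}.
$$
We identify the $x_3$ axis with $\bbR$. With $\psi$ as before, for $z\in\bbR$ and $\lambda\in(0,1)$ we put
$$
u_{z,\lambda}=\psi\Big(\frac{x_3-z}\lambda\Big)\psi\Big(\frac{\rho(r)}{\rho(\lambda)}\Big)\phi_1.
$$
Then $|u_{z,\lambda}|\lesssim\rho(\lambda)$. By \eqref{eq:polar}, the function $\mcL u_{z,\lambda}$ is continuous and $O(\rho(\lambda)\lambda^{-2})$. Since $\|Q_j\|_{L^\infty\to L^\infty}\le e^{-j}$, the series $\Lambda=\sum_{j\ge0}Q_j(1-\mcL)u_{z,\lambda}$ converges uniformly. It satisfies $K\Lambda=u_{z,\lambda}$ and
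$$
\|Q_t\Lambda\|_\infty\lesssim\rho(\lambda)(\lambda^{-2}\wedge t^{-1})\le\rho(\lambda)\lambda^{-c-2}t^{c/2}.
$$

Suppose that a model of dimension $n$ has the property \eqref{eq:lossless}. For $z$ on the axis, define
$$
\Theta_z(\tau)=\lim_{s\downarrow0}\frac{Q_{s^2}(z+se_1,\Pi_z\tau)}{\rho(s)},
$$
where $e_1$ is the first coordinate vector. This is a linear functional on the subspace where the limit exists. By \eqref{eq:lift}, it is defined and vanishes on the components of degree at least $1$.

Let $I$ be a nondegenerate compact interval of the axis. For small $\lambda$, choose points $z_i=z_0+4i\lambda$, $0\le i\le n$, whose $\lambda$-neighborhoods lie in $I$. Let $F_i$ be the lift of $u_{z_i,\lambda}$. By linear dependence, there are numbers $b_i$ with $\max_i|b_i|=b_j=1$ such that $F=\sum_ib_iF_i$ vanishes at $z_0$. For $z\in I'=[z_j-\lambda/2,z_j+\lambda/2]$, the estimate \eqref{eq:lossless} gives
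$$
\|F(z)\|_a\lesssim\rho(\lambda)\lambda^{-a}.
$$
The function $u=\sum_ib_iu_{z_i,\lambda}$ equals $\phi_1$ near such a point $z$. Hence $Q_{s^2}(z+se_1,u)=e^{-s^2}\rho(s)+O(s^2)$ as $s\downarrow0$. Since $c+2>1$, \eqref{eq:lift} gives $\Theta_z(F(z))=1$. Thus $\tau=\sum_{a<1}P_aF(z)$ satisfies
$$
\Theta_z(\tau)=1,\qquad\|\tau\|\lesssim\sum_{a<1}\rho(\lambda)\lambda^{-a}.
$$
The last sum is over finitely many degrees and tends to zero with $\lambda$.

Repeat the argument inside $I'$ with a smaller $\lambda$, and continue with $\lambda\to0$. At the common point $z$ of the nested intervals, we obtain a sequence $\tau_m\to0$ with $\Theta_z(\tau_m)=1$. This is impossible for a linear functional on a finite dimensional space.
\end{proof}

\begin{rem}
Let $d\ge3$, and let $\omega:(0,\infty)\to(0,\infty)$ be concave and nondecreasing. Consider all the semigroups of Proposition \ref{prop:examples}(2) whose coefficients satisfy $|A(x)-A(y)|\le\omega(|x-y|)$, with $K_t=Q_t$. Combining Section \ref{sec:schauder} with Remark \ref{rem:consequences} and Theorem \ref{thm:counter2}, we obtain exact criteria for this class. The multilevel Schauder estimate, with a finite dimensional enlargement of the polynomials, holds at all orders for every $\beta<2$ if and only if $\omega(0+)=0$. It holds at all non-resonant orders with $\beta=2$ if and only if $\int_0^1\omega(r)\frac{dr}r<\infty$.
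\end{rem}

\end{document}
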